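# Kähler manifolds of non-projective homotopy type, via the Leibniz rule

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short proof of Voisin's theorem that in every dimension $n\ge4$ there is a compact Kähler manifold not homotopy equivalent to any projective manifold. The main step of the earlier proofs is replaced by one application of the Leibniz rule. We also show that the same manifolds give the version with complex coefficients, and we reprove the simply connected version in every dimension $n\geq 4$.

## 1. Introduction

**Theorem A (Voisin [V1]; rational coefficients due to Deligne).** *For every $n\ge4$ there is a compact Kähler manifold $X_n$ of dimension $n$ whose graded ring $H^*(X_n,\mathbb Q)$ is not isomorphic to that of any complex projective manifold. In particular, $X_n$ does not have the homotopy type of a projective manifold.*

### Earlier proofs

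Voisin takes a complex torus $T$ with a suitable endomorphism and blows up four subtori of $T\times T$. The subtori determine four subspaces of $H^1$, which encode the endomorphism. The difficulty is to show that these subspaces are sub-Hodge structures for *every* compact Kähler manifold $Y$ with the same cohomology ring. I know of three arguments.

1. Voisin [V1, §2] uses the integral ring to prove that the Albanese map of $Y$ is bimeromorphic. She deduces that the exceptional classes are Hodge classes on $Y$.
2. Deligne [V1, §3.1] works with the rational ring; see also Huybrechts [H]. One computes $H^2$ and $H^3$ of the blow-up, recovers the span of the exceptional classes from the ring, and passes to a quotient of it. One then finds the irreducible components of a degeneracy locus in this quotient. Deligne's lemma shows that the images of the four exceptional classes are Hodge classes.
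3. B. Wang [W1, §5] uses cohomology jump loci and Hodge theory for unitary local systems, for a variant of the construction in dimension at least 5.

Each proof ends with an argument about a polynomial whose Galois group is the full symmetric group.

### What is new

There is no need to prove that the exceptional classes are Hodge classes, or to characterize them or the four subspaces in terms of the ring. A Hodge decomposition gives a derivation of the ring, and differentiating the relation $a\cdot[E]=0$ shows that *every* derivation preserves the four subspaces (Lemma 1).

The resulting proof uses no Albanese or Picard torus, no degeneracy or jump loci, and no form of Deligne's lemma. It does not even compute $H^2$ or $H^3$ of the blow-up. In the last step, the computation of a Galois group is replaced by the fact that $y^3-4y-1$ has no rational root. All dimensions are treated at once.

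The manifolds, and the encoding of an endomorphism by four subspaces, are Voisin's. The polynomial $t^4-t+1$ appears as an example in [H]. Our derivation is an infinitesimal form of the $\mathbb C^*$-action used by Deligne.

**Section 2 is the complete proof of Theorem A.** Sections 3 and 4 prove two complements, which Section 2 does not use.

**Theorem B.** *For the same manifolds $X_n$, the graded $\mathbb C$-algebra $H^*(X_n,\mathbb C)$ is not that of a projective manifold.*

**Theorem C.** *For every $n\ge4$ there is a simply connected compact Kähler $n$-fold whose rational cohomology ring is not that of a projective manifold.*

Deligne obtained complex coefficients after six further blow-ups [V1, §3.1]. Theorem B shows that these are unnecessary for our $X_n$. Theorem C is due to Voisin [V1, §3.2] in even dimensions $\ge6$ and to L. Wang [W2] in general; see also Oguiso [O].

### Conventions

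Cohomology has complex coefficients unless stated otherwise. A *derivation* is a degree-preserving linear map $D$ with $D(ab)=Da\cdot b+a\cdot Db$.

Section 2 uses only textbook facts (see [V2]): the Hodge decomposition and its compatibility with products, the projection formula, and the Leray–Hirsch theorem. We also use that blowing up a submanifold of a compact Kähler manifold gives a Kähler manifold with the same fundamental group.

## 2. Proof of Theorem A

### 2.1. Derivations and exceptional divisors

**Lemma 1.** *Let $X$ be the blow-up of a compact complex manifold along a submanifold $B$ of codimension two, with exceptional divisor $E$. Every derivation $D$ of $H^*(X)$ preserves the kernel of the restriction map $H^1(X)\to H^1(E)$.*

*Proof.* The class $e=[E]$ has degree $-1$ on the fibres of the $\mathbb P^1$-bundle $E\to B$. By Leray–Hirsch, $H^*(E)$ is free over $H^*(B)$ with basis $1,\ e|_E$. So $H^1(E)=H^1(B)$, and multiplication by $e|_E$ is injective on this group.

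Let $a\in H^1(X)$ satisfy $a|_E=0$. Then $a\cdot e=0$ by the projection formula, and therefore
$$Da\cdot e+a\cdot De=0.$$
Restrict this to $E$. The second term vanishes, whatever $De$ may be. Thus $(Da)|_E\cdot e|_E=0$, and so $(Da)|_E=0$. ∎

### 2.2. An obstruction to projectivity

Let $f(t)=t^4-t+1$. This polynomial is positive on $\mathbb R$. Its roots are simple, since a multiple root would be a root of $4f-tf'=4-3t$. Call them $\alpha,\beta,\bar\alpha,\bar\beta$. Their product is $1$. The numbers
$$y_1=\alpha\bar\alpha+\beta\bar\beta,\qquad y_2=\alpha\bar\beta+\bar\alpha\beta,\qquad y_3=\alpha\beta+\bar\alpha\bar\beta$$
are the roots of the resolvent cubic
$$r(y)=y^3-4y-1.$$
(The resolvent of $t^4+pt+q$ is $y^3-4qy-p^2$.) Since $r(\pm1)\ne0$, the cubic $r$ is irreducible over $\mathbb Q$. In particular the $y_j$ are distinct.

**Lemma 2.** *Let $Y$ be a compact Kähler manifold with $H^1(Y)\neq0$. Suppose that $H^1(Y,\mathbb Q)$ has an endomorphism $U$ with $f(U)=0$, and that each complex eigenspace of $U$ lies in $H^{1,0}$ or in $H^{0,1}$. Then $Y$ is not projective.*

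*Proof.* Conjugation exchanges $H^{1,0}$ and $H^{0,1}$. We may therefore name the roots so that the eigenvalues of $U$ are among $\alpha,\beta$ on $H^{1,0}$, and among $\bar\alpha,\bar\beta$ on $H^{0,1}$.

Let $N$ be the $\mathbb Q$-vector space of rational bilinear forms on $H^1(Y)$ that vanish on $H^{1,0}\times H^{1,0}$ and on $H^{0,1}\times H^{0,1}$. The invertible operator $\Psi q=q(U\cdot,U\cdot)$ acts on $N$, with eigenvalues among
$$\alpha\bar\alpha,\quad \beta\bar\beta,\quad \alpha\bar\beta,\quad \bar\alpha\beta .$$
Since $\alpha\beta\bar\alpha\bar\beta=1$, the eigenvalues of the rational operator $\Psi+\Psi^{-1}$ are among $y_1,y_2$. But a rational polynomial vanishing at $y_1$ or $y_2$ also vanishes at $y_3$. Hence $N=0$.

If $Y$ were projective with hyperplane class $h$, the form $q(a,b)=\int_Y a\,b\,h^{\dim Y-1}$ would lie in $N$. This form is nonzero, because $i\,q(a,\bar a)>0$ for every nonzero holomorphic one-form $a$. ∎

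### 2.3. The manifolds

Evaluation at $(\alpha,\beta)$ identifies $\mathbb R[t]/(f)$ with $\mathbb C^2$. Let $T$ be the quotient of $\mathbb C^2$ by the lattice $\mathbb Z[t]/(f)$. Multiplication by $t$ gives an endomorphism $\phi=\operatorname{diag}(\alpha,\beta)$ of $T$. Both $\phi$ and $1-\phi$ are automorphisms, since
$$\phi(1-\phi)(1+\phi+\phi^2)=\phi-\phi^4=1.$$
So any two of the subtori
$$Z_1=0\times T,\qquad Z_2=T\times0,\qquad Z_3=\{(x,-x)\},\qquad Z_4=\{(\phi x,-x)\}$$
of $T\times T$ meet only at the origin, and they meet there transversally.

Blow up the origin, and then the four strict transforms, which are smooth and disjoint. Call the result $X_4$, and put
$$X=X_n=X_4\times\mathbb P^{n-4}.$$
This is a compact Kähler $n$-fold. Let $E_i\subset X$ be the exceptional divisor belonging to $Z_i$. The four centres are disjoint, so any of them can be blown up last, and Lemma 1 applies to each $E_i$.

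Put $V=H^1(T)$ and $u=\phi^*\in\operatorname{End}V$. The eigenvalues of $u$ are the four roots of $f$. Pull-back gives $H^1(X)=V\oplus V$ and $H^1(E_i)=H^1(Z_i)=V$. The four restriction maps send $(v,w)$ to $w$, $v$, $v-w$ and $uv-w$. Their kernels are
$$L_1=V\oplus0,\qquad L_2=0\oplus V,\qquad L_3=\{(v,v)\},\qquad L_4=\{(v,uv)\}.$$

An endomorphism of $V\oplus V$ preserves $L_1,L_2,L_3$ exactly when it has the form $d\oplus d$. It also preserves $L_4$ exactly when $du=ud$. Put $U=u\oplus u$. Since $u$ has simple eigenvalues, we obtain:

> $(*)$ An endomorphism of $H^1(X)$ preserves every $L_i$ if and only if it is a scalar on each eigenspace of $U$.

### 2.4. Conclusion

Let $Y$ be a compact Kähler manifold with $H^*(Y,\mathbb Q)\cong H^*(X,\mathbb Q)$, and identify the two rings. Let $D$ be multiplication by $p$ on $H^{p,q}(Y)$. It is a derivation, because Hodge types add under products.

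By Lemma 1, $D$ preserves each $L_i$. By $(*)$, it is a scalar on each eigenspace of $U$. Each of these eigenspaces therefore lies in $H^{1,0}(Y)$ or in $H^{0,1}(Y)$. Since $U$ is rational and $f(U)=0$, Lemma 2 shows that $Y$ is not projective. This proves Theorem A. ∎

**Remark.** We used the isomorphism only in degrees $\le3$. So no projective manifold, of any dimension, has the same rational cohomology ring as $X_n$ up to degree 3.

## 3. Complex coefficients: proof of Theorem B

Now suppose only that $H^*(Y,\mathbb C)=H^*(X,\mathbb C)$. The argument of §2.4 goes through once we show that $U$ preserves $H^1(Y,\mathbb Q)$. We do this by recovering $U$ from the complex algebra. From here on we use the blow-up formula for cohomology [V2, Theorem 7.31].

**Step 1.** *The $L_i$ are the only four-dimensional spaces of the form $\operatorname{Ann}(c)=\{a\in H^1(X):ac=0\}$ with $c\in H^2(X)$.*

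By the blow-up and Künneth formulas, we can write
$$c=\omega+\eta+c_0e_0+\sum_{i=1}^4c_i[E_i].$$
Here $\omega\in\bigwedge^2H^1(X)$ and $\eta\in H^2(\mathbb P^{n-4})$. The class $e_0$ is the pull-back of the exceptional class of the first blow-up, and it annihilates $H^1(X)$.

The same formulas in degree 3 show that $ac=0$ if and only if
$$a\wedge\omega=0,\qquad a\otimes\eta=0,\qquad c_i\,a|_{Z_i}=0\quad(1\le i\le4).$$
If $\omega\ne0$ or $\eta\ne0$, then $\dim\operatorname{Ann}(c)\le2$. Otherwise $\operatorname{Ann}(c)$ is the intersection of those $L_i$ with $c_i\neq0$. This is $H^1(X)$, a single $L_i$, or zero, and each $L_i$ occurs.

**Step 2.** *$U$ is rational for $Y$.*

Let $\sigma$ be a field automorphism of $\mathbb C$. It defines a semilinear ring automorphism $s=1\otimes\sigma$ of $H^*(Y,\mathbb Q)\otimes\mathbb C$. By Step 1, $s$ permutes the $L_i$. It therefore normalizes the algebra described in $(*)$, and so it permutes the four eigenplanes $H_\lambda$ of $U$. Write $s(H_\lambda)=H_{\lambda'}$.

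The four lines $L_i\cap H_\lambda$ have slopes $0,\infty,1,\lambda$, so their cross-ratio is $\lambda$. The semilinear map $s$ transforms cross-ratios by $\sigma$. Reordering the lines transforms them by one of the six functions $m$ below. Hence
$$\sigma(\lambda)=m(\lambda')\quad\text{for all four roots }\lambda,$$
where $m$ depends only on how $s$ permutes the $L_i$.

We have $\sum\lambda=0$, $\sum1/\lambda=1$ and $\sum1/(1-\lambda)=f'(1)/f(1)=3$. These give the following sums.

| $m(t)$ | $t$ | $1-t$ | $1/t$ | $1-1/t$ | $1/(1-t)$ | $1-1/(1-t)$ |
|---|---|---|---|---|---|---|
| $\sum_\lambda m(\lambda)$ | 0 | 4 | 1 | 3 | 3 | 1 |

Since $\sum\sigma(\lambda)=0$, we must have $m(t)=t$. Thus $s(H_\lambda)=H_{\sigma(\lambda)}$, which says that $sU=Us$. The matrix of $U$ in a basis of $H^1(Y,\mathbb Q)$ is therefore fixed by every automorphism of $\mathbb C$, so it is rational. ∎

## 4. Simply connected examples: proof of Theorem C

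The construction and the use of the Hodge index theorem follow [V1, §3.2]. The Leibniz rule again replaces Deligne's lemma.

Let $S$ be the Kummer surface of $T$, a simply connected compact Kähler surface. Let $g$ be the automorphism of $S$ induced by $\phi$. At a fixed point away from the exceptional curves, the differential of $g$ has eigenvalues $\pm(\alpha,\beta)$. At a fixed point on an exceptional curve, the charts $(z_1^2,z_2/z_1)$ and $(z_2^2,z_1/z_2)$ give eigenvalues $(\alpha^2,\beta/\alpha)$ or $(\beta^2,\alpha/\beta)$. None of these eigenvalues is $1$. So the diagonal $\Delta$ and the graph $\Gamma$ of $g$ meet transversally in $S\times S$.

Put $P=\mathbb P^{n-4}$ and $M=S\times S\times P$. Blow up $\Delta\times P$, and then the strict transform $\widetilde\Gamma\times P$ of $\Gamma\times P$. Here $\widetilde\Gamma$ is $\Gamma$ blown up at finitely many points. The result $X'$ is a simply connected compact Kähler $n$-fold.

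Let $e,e'$ be the two exceptional classes, pulled back to $X'$. The blow-up formula gives
$$H^2(X')=H^2(M)\oplus\mathbb Ce\oplus\mathbb Ce',$$
$$H^4(X')=H^4(M)\oplus H^2(\Delta\times P)\oplus H^2(\widetilde\Gamma\times P).$$
The last summand contains $H^2(\Gamma\times P)$. For $x,y\in H^2(M)$ and $k,k'\in\mathbb C$,
$$x\,(y+ke+k'e')=\bigl(xy,\ \ k\,x|_{\Delta\times P},\ \ k'\,x|_{\Gamma\times P}\bigr).\tag{1}$$

Suppose that $Y$ is projective with $H^*(Y,\mathbb Q)=H^*(X',\mathbb Q)$. Define $D$ as in §2.4. For $a\in H^2(S)$, write $a_1,a_2$ for its two pull-backs to $X'$.

**Step 1.** *There is an endomorphism $d$ of $H^2(S)$, commuting with $g^*$, such that $Da_1=(da)_1$.*

Let $a\neq0$ satisfy $a^2=0$. Then $a_1\cdot Da_1=0$. By (1) and the Künneth formula, $Da_1$ is pulled back from the first factor. Such classes $a$ span $H^2(S)$, so $Da_1=(da)_1$ for a linear map $d$. Likewise $Da_2=(d'a)_2$ for a linear map $d'$.

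Apply $D$ to the relations
$$(a_1-a_2)\,e=0,\qquad \bigl((g^*a)_1-a_2\bigr)\,e'=0.$$
For the first relation, the second component in (1) gives $d=d'$. For the second relation, the third component gives $dg^*=g^*d'$.

**Step 2.** *The contradiction.*

The space $H^2(S)$ is the direct sum of $W=\bigwedge^2V$ and the span of the sixteen exceptional curves, which $g$ permutes. The cup product on $W$ is proportional to the wedge product.

The eigenvalues of $g^*$ on $W$ are the six distinct solutions of $z+z^{-1}=y_j$, for $j=1,2,3$. None is a root of unity, since each $y_j$ has the algebraic conjugate $y_1>2$. They are therefore simple eigenvalues on all of $H^2(S)$. View $W$ inside $H^2(Y)$ through the first factor. By Step 1, each of its six eigenlines has pure Hodge type on $Y$.

Let $h$ be a hyperplane class of $Y$, and put $\ell(w)=\int_Yw\,h^{n-1}$ for $w\in W$. This linear form is rational and vanishes on classes of type $(2,0)$ or $(0,2)$. The Hodge index theorem [V2, §6.3.2] gives:

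> $(**)$ If $w\ne0$ is real of type $(1,1)$ and $w^2=0$, then $\ell(w)\neq0$.

Let $W_j\subset W$ be the eigenplane of $\theta=g^*+(g^*)^{-1}$ with eigenvalue $y_j$. The plane $W_1$ is spanned by the eigenvectors $i\,dz_1\wedge d\bar z_1$ and $i\,dz_2\wedge d\bar z_2$. They are real and of pure type, hence of type $(1,1)$ on $Y$. They have square zero, so $\ell\ne0$ by $(**)$.

For each $j$, the rational linear forms on $W$ that vanish on $W_j$ form a $\theta$-stable space on which $y_j$ is not an eigenvalue. Since $r$ is irreducible, this space is zero. Hence $\ell|_{W_j}\ne0$.

Each of $W_2,W_3$ is spanned by two conjugate eigenlines. These cannot have types $(2,0)$ and $(0,2)$, because $\ell$ would then vanish on both. So all of $W$ has type $(1,1)$.

Finally, take $0\ne v\in H^1(T,\mathbb R)$. The three-dimensional real space $v\wedge H^1(T,\mathbb R)\subset W$ consists of classes of square zero, and it contains a nonzero element of $\ker\ell$. This contradicts $(**)$. ∎

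## References

[H] D. Huybrechts, *Projectivity of Kähler manifolds – Kodaira's problem (after C. Voisin)*, Séminaire Bourbaki, exposé 954 (2005); arXiv:math/0512039.

[O] K. Oguiso, *Bimeromorphic automorphism groups of non-projective hyperkähler manifolds – a note inspired by C. T. McMullen*, arXiv:math/0312515.

[V1] C. Voisin, *On the homotopy types of compact Kähler and complex projective manifolds*, Invent. Math. 157 (2004), 329–343; arXiv:math/0312032.

[V2] C. Voisin, *Hodge Theory and Complex Algebraic Geometry I*, Cambridge University Press, 2002.

[W1] B. Wang, *Torsion points on the cohomology jump loci of compact Kähler manifolds*, arXiv:1312.6619.

[W2] L. Wang, *Dimension four simply connected Voisin manifolds*, arXiv:2108.07957.
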